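\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{LemDef}[Thm]{Lemma and Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\inv{^{-1}}
\newcommand\ot{\otimes}
\newcommand\ol[1]{\overline{#1}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\tr{\operatorname{tr}}

\begin{document}
\title[The values of higher Frobenius-Schur indicators]{The values of higher Frobenius-Schur indicators for Drinfeld doubles of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M20, 20C15}
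\keywords{Hopf algebra, Frobenius-Schur indicator, Drinfeld double}
\begin{abstract}
We determine which numbers occur as higher Frobenius-Schur indicators, a problem raised by Iovanov, Mason, and Montgomery. For every $m\geq3$, the $m$-th indicators of the simple modules over Drinfeld doubles of finite groups are exactly the real elements of $\Z[e^{2\pi i/m}]$, and solvable groups suffice. Arbitrary semisimple Hopf algebras give all of $\Z[e^{2\pi i/m}]$; in fact the rotation whose trace is the indicator can have any spectrum consisting of $m$-th roots of unity. One computation in the proof for doubles uses a version of Schauenburg's formula, which counts the solutions of $x^m=(gx)^m=z$ through character sums over the $m$-th roots of $z$. A small instance of the construction is a group of order $15{,}125$ with abelian Sylow subgroups whose double has an irrational indicator.
\end{abstract}
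\maketitle

\section{Introduction}

A reader who has looked at tables of higher Frobenius-Schur indicators may doubt that much can be said about their values. The second indicator of a simple module over a semisimple complex Hopf algebra is $0$, $1$, or $-1$ by \cite{LM}, but from the third column on the entries tend to be large and to show little pattern. A few restrictions are known nonetheless. Put $\zeta=e^{2\pi i/m}$. The $m$-th indicator is the trace of an operator of order dividing $m$, so it lies in $\Z[\zeta]$ \cite{KSZ}. For the Drinfeld double $D(G)$ of a finite group it is also real \cite{IMM}, and for a group algebra it is a rational integer.

Are these all the restrictions there are?

Iovanov, Mason, and Montgomery raise the problem of knowing the possible values of the indicators in the introduction of \cite{IMM}, and take it up for $D(G)$. Their work, and the work that followed it, concentrates on whether irrational values occur at all; a group for which none occur is called an $FSZ$-group. They found groups of order $5^6$ that are not $FSZ$. Schauenburg \cite{Sch} found the simple group $G_2(5)$, and Keilberg found sporadic groups \cite{KSpor}, families of $p$-groups for $p>3$ \cite{Kp,Kwr}, and a family of symplectic groups \cite{KSp}. For Hopf algebras other than doubles, a nonreal indicator appears in \cite[7.5]{KSZ}. These results show that \emph{some} irrational numbers are indicators, but they do not allow us to choose which. The available data even suggest a further obstruction: all the fifth indicators of $D(G_2(5))$ listed in \cite[Table 1]{Sch} lie in the proper subring $\Z+25\,\Z[\frac{1+\sqrt5}2]$ of $\Z[\frac{1+\sqrt5}2]$.

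We will show that there is no further obstruction. For every $m\geq3$ the set of $m$-th indicators of simple modules is exactly
\[
\begin{array}{ll}
\Z&\text{for group algebras,}\\
\Z[\zeta+\zeta\inv]&\text{for Drinfeld doubles of finite groups,}\\
\Z[\zeta]&\text{for semisimple Hopf algebras}
\end{array}
\]
(Theorems \ref{thm:double} and \ref{thm:hopf}). The last two lines also give the answer for modular categories and for pivotal fusion categories, respectively. The first line may well be folklore, the unboundedness of these indicators being classical \cite[Ch.~4]{Isa}; we need a refinement of it to prove the second.

One computation for doubles uses a formula of \cite{Sch}. Indicators are governed by the number of solutions of $x^m=(gx)^m=z$. Schauenburg fixes $z$, regards this number as a class function of $g$ on the centralizer of $z$, and finds that its Fourier coefficients are, up to simple factors, the squared absolute values of the character sums over the $m$-th roots of $z$. He uses this to compute and test the indicators of a given group, and Keilberg \cite{KSp} applies the test to linear characters to prove that certain groups are not $FSZ$. A version of the formula twisted by a linear character, applied to the affine group of a prime field, yields the numbers $1+\zeta^a$ up to sign. A fibre product of two affine groups with a third group $K$ then has an indicator that is a linear combination of the numbers $|1+\zeta^a|^2$ and $(m-1)^2$, with coefficients depending only on a character of $K$. These numbers span $\Z[\zeta+\zeta\inv]$, and we show that the coefficients can be any integers we please.

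The method has its limits. The groups needed for a general value are very large, and we prescribe the indicator for one $m$ at a time. If only $p$-groups are allowed, we obtain a nonzero ideal of $\Z[\zeta+\zeta\inv]$ but do not determine the exact set of values. On the other hand, the simplest instances of the construction can be checked by hand, and one of them is smaller than the examples of order $5^6$ in \cite{IMM}. These matters are discussed in Section \ref{sec:examples}. No computer calculations are used.

\section{Preliminaries and notation}

Throughout, $m\geq3$ is an integer, $\zeta=e^{2\pi i/m}$, and $\mu_n$ is the group of complex $n$-th roots of unity. The letter $a$ denotes an element of $\Z/m$. We write $C_G(g)$ for a centralizer, $G'$ for the commutator subgroup, and $\Irr(G)$ for the set of irreducible complex characters. The symbol $[P]$ stands for $1$ if the statement $P$ holds and for $0$ otherwise. The real elements of $\Z[\zeta]$ form the ring $\Z[\zeta+\zeta\inv]$, which is additively generated by $1$ and the numbers $\zeta^a+\zeta^{-a}$.

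Let $V$ be a finite-dimensional module over a semisimple complex Hopf algebra $A$. By \cite[Sec.~2]{KSZ}, the rotation
\[
\rho(v_1\ot v_2\ot\dots\ot v_m)=v_2\ot\dots\ot v_m\ot v_1
\]
preserves the space $(V^{\ot m})^A$ of invariants, and the $m$-th indicator is
\begin{equation}\label{eq:trace}
\nu_m(V)=\tr\bigl(\rho\,|\,(V^{\ot m})^A\bigr).
\end{equation}
In particular $\nu_m(V)\in\Z[\zeta]$. For a character $\chi$ of a finite group $K$ the indicator is the integer $|K|\inv\sum_{k\in K}\chi(k^m)$.

A pair $(g,\eta)$ with $g\in G$ and $\eta\in\Irr(C_G(g))$ determines a simple $D(G)$-module, and all simple modules arise this way. By \cite[Sec.~7]{KSZ}, see also \cite[Sec.~2]{IMM} and \cite[Sec.~4]{Sch}, its indicator is
\begin{equation}\label{eq:ksz}
\nu_m(g,\eta)=\frac1{|C_G(g)|}\sum_{\substack{x\in G\\x^m=(gx)^m}}\eta(x^m).
\end{equation}
Here one should note that if $x^m=(gx)^m=z$, then $x$ and $gx$, and thus also $g$, commute with $z$. The number \eqref{eq:ksz} is real \cite[Rem.~2.8]{IMM}, so it lies in $\Z[\zeta+\zeta\inv]$.

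\section{Twisted counting formulas}\label{sec:counting}

We will count the solutions of $x^m=(gx)^m=z$ with a weight given by a linear character. For the trivial weight, the next lemma is the formula of \cite[Lem.~3.4]{Sch}.

\begin{LemDef}\label{lem:twisted}
Let $F$ be a finite group, $z\in F$, $C=C_F(z)$, and $\lambda$ a linear character of $F$. For a character $\chi$ of $C$ and for $g\in C$ put
\[
\phi^z(\chi)=\sum_{x^m=z}\chi(x),\qquad
\gamma^z_\lambda(g)=\sum_{x^m=(gx)^m=z}\lambda(x).
\]
Then
\begin{equation}\label{eq:twisted}
\gamma^z_\lambda=\frac1{|C|}\sum_{\chi\in\Irr(C)}\frac{\phi^z(\lambda\chi)\,\ol{\phi^z(\chi)}}{\chi(1)}\,\chi .
\end{equation}
\end{LemDef}
\begin{proof}
The function $w(x)=[x^m=z]$ is a class function on $C$, and $w=|C|\inv\sum_\chi\ol{\phi^z(\chi)}\,\chi$. The element $\sum_{x\in C}\lambda(x)w(x)x$ is central in $\CC C$, so it acts on a module affording $\chi\in\Irr(C)$ by the scalar $\phi^z(\lambda\chi)/\chi(1)$. Therefore
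\[
\sum_{x\in C}\lambda(x)w(x)\chi(gx)=\frac{\phi^z(\lambda\chi)}{\chi(1)}\chi(g).
\]
It remains to insert the expansion of $w(gx)$ into $\gamma^z_\lambda(g)=\sum_{x}\lambda(x)w(x)w(gx)$.
\end{proof}

\begin{Cor}\label{cor:linear}
Assume that all nonlinear irreducible characters of $C$ vanish at $g$. For $u\in C/C'$ let $r(u)$ be the number of $m$-th roots of $z$ in the coset $u$. Then
\[
\gamma^z_\lambda(g)=\frac1{|C'|}\sum_{u\in C/C'}\lambda(u)r(u)r(gu).
\]
\end{Cor}
\begin{proof}
Only linear characters $\kappa$ contribute to the value of \eqref{eq:twisted} at $g$, and $\phi^z(\kappa)=\sum_ur(u)\kappa(u)$. Thus
\[
\gamma^z_\lambda(g)=\frac1{|C|}\sum_{u,v\in C/C'}\lambda(u)r(u)r(v)\sum_\kappa\kappa(guv\inv).
\]
The inner sum equals $|C/C'|\cdot[v=gu]$.
\end{proof}

\begin{Def}
A \emph{marked group} $(F,t,\lambda)$ consists of a finite group $F$, an element $t\in F$, and a homomorphism $\lambda\colon F\to\mu_m$ with $\lambda(t)=\zeta$. For $a\in\Z/m$ we put
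\begin{equation}\label{eq:ba}
b_a=\frac1{|C_F(t)|}\sum_{\substack{x\in F\\x^m=(tx)^m}}\lambda(x)^a
=\frac1{|C_F(t)|}\sum_{z\in C_F(t)}\gamma^z_{\lambda^a}(t).
\end{equation}
\end{Def}

Clearly $b_{-a}=\ol{b_a}$. We want a marked group whose numbers $b_a$ carry no unwanted integer factors. By Dirichlet's theorem there is a prime $q\equiv1+m\pmod{m^2}$. Let $U=\FF_q^\times$, and let $F=\FF_q\rtimes U$ be the affine group of $\FF_q$. Choose $t\in U$ of order $m$. Since $m$ is prime to $(q-1)/m$, the subgroup $\langle t\rangle$ is a direct factor of $U$, so there is a homomorphism $\lambda\colon F\to U\to\mu_m$ with $\lambda(t)=\zeta$. We call $(F,t,\lambda)$ the \emph{affine marked group}.

\begin{Prop}\label{prop:affine}
For the affine marked group we have $b_0=m-1$, and $b_a=-(1+\zeta^{-a})$ for $a\neq0$.
\end{Prop}
\begin{proof}
Every element of $U\setminus\{1\}$, in particular $t$, has centralizer $U$. Since $U$ is abelian and $t^m=1$, we get
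\[
\gamma^z_{\lambda^a}(t)=\sum_{u\in U,\ u^m=z}\lambda(u)^a\qquad\text{for }1\neq z\in U.
\]
For $z=1$ we have $C=F$ and $C'=\FF_q$. The only nonlinear irreducible character of $F$ is induced from the normal subgroup $\FF_q$, so it vanishes at $t$, and Corollary \ref{cor:linear} applies. Nontrivial translations have order $q$, while all elements of the coset $\FF_qu$ with $1\neq u\in U$ are conjugate to $u$. Hence $r(1)=1$, $r(u)=q$ for $1\neq u\in\langle t\rangle$, and $r(u)=0$ otherwise. With $S=\langle t\rangle\setminus\{1,t\inv\}$ we obtain
\begin{align*}
\gamma^1_{\lambda^a}(t)&=1+\lambda(t\inv)^a+q\sum_{u\in S}\lambda(u)^a\\
&=\sum_{u\in U,\ u^m=1}\lambda(u)^a+(q-1)\sum_{u\in S}\lambda(u)^a .
\end{align*}
Summing over $z\in U$ and dividing by $q-1$ gives
\[
b_a=\frac1{q-1}\sum_{u\in U}\lambda(u)^a+\sum_{u\in S}\lambda(u)^a .
\]
This is $1+(m-2)$ for $a=0$, and $0-(1+\zeta^{-a})$ for $a\neq0$.
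\end{proof}

\section{Indicator formulas for fibre products}\label{sec:fibre}

The numbers $b_a$ need not be real, so they cannot in general be indicators for a double. Their squared absolute values will be the building blocks of such indicators.

\begin{Def}
Let $K$ be a finite group, $\tau\colon K\to\mu_m$ a homomorphism, and $\chi\in\Irr(K)$. The \emph{coefficients} of $(K,\tau,\chi)$ are the numbers
\[
n_a=\frac1{|K|}\sum_{k\in K}\tau(k)^a\chi(k^m),\qquad a\in\Z/m.
\]
\end{Def}

Thus $n_a$ is the multiplicity of $\tau^{-a}$ in the virtual character $k\mapsto\chi(k^m)$, and $n_0$ is the ordinary $m$-th indicator of $\chi$.

\begin{Prop}\label{prop:fibre}
Let $(F,t,\lambda)$ be a marked group, and let $(K,\tau,\chi)$ have coefficients $n_a$. Put
\[
G=\{(x_1,x_2,k)\in F\times F\times K\mid\lambda(x_1)\lambda(x_2)\inv\tau(k)=1\}
\]
and $g=(t,t,1)\in G$. Then $\eta(x_1,x_2,k)=\chi(k)$ defines an irreducible character of $C_G(g)$, and
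\begin{equation}\label{eq:fibre}
\nu_m(g,\eta)=\sum_{a\in\Z/m}n_a|b_a|^2.
\end{equation}
\end{Prop}
\begin{proof}
We have $C_G(g)=G\cap(C_F(t)\times C_F(t)\times K)$. Since $\lambda$ maps $C_F(t)$ onto $\mu_m$, this group has order $|C_F(t)|^2|K|/m$ and projects onto $K$. In particular $\eta$ is irreducible.

An element $x=(x_1,x_2,k)$ satisfies $x^m=(gx)^m$ if and only if $x_1^m=(tx_1)^m$ and $x_2^m=(tx_2)^m$. Moreover
\[
[x\in G]=\frac1m\sum_{a\in\Z/m}\lambda(x_1)^a\lambda(x_2)^{-a}\tau(k)^a .
\]
We use this to extend the sum in \eqref{eq:ksz} to $F\times F\times K$. For each $a$ the sum then factors, and we find
\[
\nu_m(g,\eta)=\frac m{|C_F(t)|^2|K|}\cdot\frac1m\sum_a|C_F(t)|b_a\cdot|C_F(t)|b_{-a}\cdot|K|n_a,
\]
which is \eqref{eq:fibre}.
\end{proof}

\begin{Rem}\label{rem:cyclic}
The simplest choice is a cyclic group $K$ of order $m^2$ with a faithful character $\chi$ and $\tau=\chi^{-m}$. Then $n_a=[a=1]$, so $\nu_m(g,\eta)=|b_1|^2$, and $|G|=m|F|^2$. For $m=5$ and the affine marked group with $q=31$, we get a group of order $4{,}324{,}500$ whose double has the unit $(3+\sqrt5)/2$ as a fifth indicator. Adjoining $m$-th roots of a central element in order to produce irrational indicators is a device already used, in the form of central products, in \cite{Kwr}.
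\end{Rem}

\section{Characters with prescribed coefficients}\label{sec:prescribed}

It remains to make the coefficients $n_a$ arbitrary. We use monomial representations whose basis is a Cartesian power of a set with $m$ elements. Each factor will contribute separately to one coefficient.

Let $X$ be a set with $m$ elements and $I$ a finite set, possibly empty. A \emph{line in direction $i\in I$} is a set of $m$ points of $X^I$ that agree in all coordinates but the $i$-th. Call $f\colon X^I\to\Z$ \emph{balanced} if
\[
\sum_{\xi\in X^I}f(\xi)\beta(\xi)\equiv0\pmod{m^2}
\]
for every $\beta\colon X^I\to\Z$ whose sum along each line is zero. We write $\delta_\omega$ for the characteristic function of a point $\omega$. The following lemma is a version of the familiar description of the words of minimal weight in the dual of a product of parity check codes. It is the place where $m\geq3$ is essential.

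\begin{Lem}\label{lem:lines}
\leavevmode
\begin{enumerate}
\item If $\delta_\omega-\delta_{\omega'}$ is balanced, then $\omega=\omega'$.
\item If $\delta_{\omega^1}+\dots+\delta_{\omega^m}$ is balanced, then $\omega^1,\dots,\omega^m$ are the $m$ distinct points of a line.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $f\neq0$ be balanced, with all values less than $m^2$ in absolute value. We claim that some coordinate takes all $m$ values on the support of $f$. If not, choose for each $i$ a value $y_i\in X$ that the $i$-th coordinate omits on the support, and choose a point $\omega$ of the support. The function
\[
\beta(\xi)=\prod_{i\in I}\bigl([\xi_i=\omega_i]-[\xi_i=y_i]\bigr)
\]
has sum zero along each line, and agrees with $\delta_\omega$ on the support of $f$. Hence $f(\omega)\equiv0\pmod{m^2}$, a contradiction. Since $m>2$, the claim implies (1).

In (2), the claim provides an $i$ for which $\omega^1_i,\dots,\omega^m_i$ are distinct. Denote the projection to $X^{I\setminus\{i\}}$ by a bar. If $\beta'\colon X^{I\setminus\{i\}}\to\Z$ has sum zero along each line, then so does
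\[
\beta(\xi)=\bigl([\xi_i=\omega^j_i]-[\xi_i=\omega^l_i]\bigr)\beta'(\bar\xi)
\]
for any $j,l$. Testing against these functions shows that $\delta_{\bar\omega^j}-\delta_{\bar\omega^l}$ is balanced. By (1) for $I\setminus\{i\}$ we get $\bar\omega^j=\bar\omega^l$.
\end{proof}

\begin{Def}
An \emph{admissible pair} $(H,\varepsilon)$ consists of a finite group $H$ acting transitively, but not necessarily faithfully, on $X$, and a linear character $\varepsilon$ of $H$ such that $\varepsilon^m$ is trivial on the point stabilizers. Its \emph{weight} is
\[
s(H,\varepsilon)=\frac m{|H|}\sum_h\varepsilon(h)^m,
\]
where $h$ runs through the elements of $H$ that act as $m$-cycles.
\end{Def}

\begin{Lem}\label{lem:weights}
Write $m=dp$ with $p$ prime. Let $T$ be a transitive permutation group of degree $d$, and let $\pi(T)$ be the proportion of $d$-cycles in $T$. Then there are admissible pairs of weights $(p-1)d\pi(T)$ and $-d\pi(T)$, whose group is an extension of a cyclic group of order $pm$ by the normal subgroup $T^p$. Moreover, $T$ can be chosen solvable with $d\pi(T)=1$.
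\end{Lem}
\begin{proof}
Divide $X$ into $p$ blocks of size $d$, and let $H=T^p\rtimes\langle c\rangle$, where $c$ has order $pm$ and permutes the blocks, and the factors of $T^p$, cyclically. An element $(y_1,\dots,y_p)c^r$ acts as an $m$-cycle if and only if $p\nmid r$ and the product of the $y_j$, taken in the order of the cycle $c^r$, is a $d$-cycle. This product is uniformly distributed on $T$. So the proportion of $m$-cycles in the coset $T^pc^r$ is $\pi(T)$ if $p\nmid r$, and zero otherwise. For $\varepsilon=1$ the weight is therefore $m\cdot\frac{p-1}p\pi(T)$.

Now let $\varepsilon$ be trivial on $T^p$ with $\varepsilon(c)=e^{2\pi i/(pm)}$. Then $\varepsilon^m$ takes the value $e^{2\pi ir/p}$ on $T^pc^r$. An element with a fixed point has $p\mid r$, so the pair is admissible, and its weight is
\[
m\cdot\frac{\pi(T)}p\sum_{r=1}^{p-1}e^{2\pi ir/p}=-d\pi(T).
\]

The same description of full cycles shows that $\pi(T_1\wr T_2)=\pi(T_1)\pi(T_2)$ for the imprimitive action of a wreath product. For a prime $\ell$, the $\ell$-cycles in the affine group of $\FF_\ell$ are the nontrivial translations, so their proportion is $1/\ell$. An iterated wreath product of such groups, over the prime factors of $d$ counted with multiplicity, is solvable and has $\pi(T)=1/d$.
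\end{proof}

Suppose now that for each $i\in I$ we are given a label $a_i\in\Z/m$ and an admissible pair $(H_i,\varepsilon_i)$. Put $\Omega=X^I$. Let $B$ be the abelian group of all pairs $(f,u)$, with $f\colon\Omega\to\mu_{m^2}$ and $u\in\mu_m$, such that
\begin{equation}\label{eq:B}
u^{a_i}\prod_{\omega\in L}f(\omega)=1\quad\text{for all $i\in I$ and all lines $L$ in direction $i$.}
\end{equation}
The group $H=\prod_iH_i$ acts transitively on $\Omega$, preserving lines and their directions. Hence it acts on $B$ by $h(f,u)=(f\circ h\inv,u)$. Define
\[
K=B\rtimes H,\qquad\tau((f,u)h)=u,\qquad\varepsilon(h)=\prod_i\varepsilon_i(h_i).
\]
Let $W$ be the $K$-module with basis $(e_\omega)_{\omega\in\Omega}$ and action
\[
(f,u)h\cdot e_\omega=\varepsilon(h)f(h\omega)e_{h\omega},
\]
and let $\chi$ be its character.

\begin{Lem}\label{lem:B}
\leavevmode
\begin{enumerate}
\item The map $\tau\colon K\to\mu_m$ is onto, and $W$ is irreducible over $\ker\tau$.
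\item Let $\omega^1,\dots,\omega^m\in\Omega$. The character
\[
(f,u)\mapsto u^af(\omega^1)\cdots f(\omega^m)
\]
of $B$ is trivial if and only if $\omega^1,\dots,\omega^m$ are the points of a line whose direction $i$ satisfies $a_i=a$.
\end{enumerate}
\end{Lem}
\begin{proof}
Fix $o\in X$. For $u\in\mu_m$ put $f(\xi)=\prod_{i:\,\xi_i=o}u^{-a_i}$. In the product of $f$ along a line in direction $i$, the factor $u^{-a_i}$ occurs once, and each other factor occurs $m$ times or not at all. So $(f,u)\in B$, and $\tau$ is onto.

Let $B_0=B\cap\ker\tau$. If $\beta\colon\Omega\to\Z$ has sum zero along each line, then $(e^{2\pi i\beta/m^2},1)\in B_0$. By Lemma \ref{lem:lines}(1), the group $B_0$ therefore acts on the vectors $e_\omega$ by pairwise distinct characters. Since $H$ is transitive on $\Omega$, the module $W$ is irreducible over $B_0\rtimes H=\ker\tau$.

If the character in (2) is trivial on $B_0$, then $\sum_j\delta_{\omega^j}$ is balanced, so by Lemma \ref{lem:lines}(2) the $\omega^j$ form a line. For a line in direction $i$ the character equals $u^{a-a_i}$ by \eqref{eq:B}. As $\tau$ maps $B$ onto $\mu_m$, it is trivial exactly when $a=a_i$.
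\end{proof}

\begin{Prop}\label{prop:coeff}
The coefficients of $(K,\tau,\chi)$ are
\[
n_a=\sum_{i:\,a_i=a}s(H_i,\varepsilon_i).
\]
\end{Prop}
\begin{proof}
For $k=(f,u)h$ we have
\[
\chi(k^m)=\varepsilon(h)^m\sum_{\omega:\,h^m\omega=\omega}f(h\omega)f(h^2\omega)\cdots f(h^m\omega).
\]
Multiply by $u^a$ and average over $B$. By Lemma \ref{lem:B}(2), the term of $\omega$ contributes $\varepsilon(h)^m$ if $h\omega,\dots,h^m\omega$ form a line in a direction $i$ with $a_i=a$, and zero otherwise. These points form a line in direction $i$ if and only if $h_i$ acts as an $m$-cycle and $h_j$ fixes $\omega_j$ for every $j\neq i$.

For fixed $i$, the sum over $\omega$ and the average over $H$ now split into a product over the coordinates. The factor for $i$ is $s(H_i,\varepsilon_i)$. The factor for $j\neq i$ is
\[
\frac1{|H_j|}\sum_{y\in X}\ \sum_{h_j:\,h_jy=y}\varepsilon_j(h_j)^m=1,
\]
because $H_j$ is transitive and $\varepsilon_j^m$ is trivial on stabilizers.
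\end{proof}

\begin{Cor}\label{cor:arbitrary}
Every family of integers $(n_a)_{a\in\Z/m}$ is the family of coefficients of a triple $(K,\tau,\chi)$ with $K$ solvable.
\end{Cor}
\begin{proof}
By Lemma \ref{lem:weights} there are solvable admissible pairs of weights $p-1$ and $-1$, and every integer is a sum of such weights. Apply Proposition \ref{prop:coeff}.
\end{proof}

\section{The values of the indicators}\label{sec:values}

\begin{Thm}\label{thm:double}
Let $m\geq3$.
\begin{enumerate}
\item A complex number is the $m$-th indicator of an irreducible character of a finite group if and only if it lies in $\Z$.
\item A complex number is the $m$-th indicator of a simple module over the Drinfeld double of a finite group if and only if it lies in $\Z[\zeta+\zeta\inv]$.
\end{enumerate}
In both cases the group can be chosen solvable.
\end{Thm}
\begin{proof}
The conditions are necessary by the facts recalled in Section 2. For (1), prescribe $n_0$ in Corollary \ref{cor:arbitrary}.

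For (2), put $c_0=(m-1)^2$ and
\[
c_a=|1+\zeta^a|^2=2+\zeta^a+\zeta^{-a}\qquad(a\neq0).
\]
By Propositions \ref{prop:affine} and \ref{prop:fibre} and Corollary \ref{cor:arbitrary}, every integer linear combination of the $c_a$ is an indicator $\nu_m(g,\eta)$ for a subgroup $G$ of the solvable group $F\times F\times K$.

We have $\sum_{a\neq0}c_a=2(m-1)-2$. Since $c_a=c_{-a}$, and $c_{m/2}=0$ when $m$ is even, it follows that
\begin{equation}\label{eq:half}
\sum_{0<a<m/2}c_a=m-2 .
\end{equation}
Hence the span of the $c_a$ contains $(m-1)^2-m(m-2)=1$. It then also contains $c_a-2=\zeta^a+\zeta^{-a}$ for all $a\neq0$, and so equals $\Z[\zeta+\zeta\inv]$.
\end{proof}

\begin{Rem}
The proof is constructive. For $m=5$, for instance, we have $(\sqrt5-1)/2=11c_1+10c_2-2c_0$.
\end{Rem}

For arbitrary semisimple Hopf algebras we can prescribe the eigenvalues of the rotation as well as their sum. As in \cite[Sec.~7]{KSZ}, we use the smash product of the dual of a group algebra with a group algebra. The first of the two groups is provided by the next lemma.

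\begin{Lem}\label{lem:N}
There are a finite group $N$, an automorphism $\sigma$ of $N$ with $\sigma^m=1$, and distinct elements $g_j\in N$ for $j\in\Z/m$, such that $\sigma(g_j)=g_{j+1}$, and such that $g_{j_1}\cdots g_{j_m}=1$ if and only if $(j_1,\dots,j_m)$ is a cyclic rotation of $(0,1,\dots,m-1)$.
\end{Lem}
\begin{proof}
The group $\Phi=\langle g_0,\dots,g_{m-1}\mid g_0\cdots g_{m-1}\rangle$ is free on $g_0,\dots,g_{m-2}$, and $g_j\mapsto g_{j+1}$ defines an automorphism $\sigma$ of $\Phi$. Its abelianization is $\Z^m/\Z(1,\dots,1)$. This shows that the $g_j$ are distinct, and that a product $g_{j_1}\cdots g_{j_m}$ can be trivial only if each index occurs once. After a cyclic rotation we may assume $j_m=m-1$. The product is then trivial if and only if $g_{j_1}\cdots g_{j_{m-1}}=g_0\cdots g_{m-2}$, and by freeness this forces the indices to agree.

So $\Phi$ has all the required properties except finiteness. These properties only ask that finitely many specified elements be nontrivial. Since free groups are residually finite, some normal subgroup of finite index contains none of them. Take for $N$ the quotient of $\Phi$ by the intersection of the images of this subgroup under the powers of $\sigma$.
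\end{proof}

\begin{Thm}\label{thm:hopf}
Let $m\geq3$, and let $(d_a)_{a\in\Z/m}$ be nonnegative integers. There are a semisimple Hopf algebra $A$ and a simple $A$-module $V$ such that the rotation of $(V^{\ot m})^A$ has the eigenvalue $\zeta^a$ with multiplicity $d_a$ for every $a$. Consequently, the $m$-th indicators of simple modules over semisimple Hopf algebras are exactly the elements of $\Z[\zeta]$.
\end{Thm}
\begin{proof}
Construct $K$, $\tau$, and $W$ as in Section \ref{sec:prescribed}, with $d_a$ indices labelled $a$, and with $(H_i,\varepsilon_i)=(S_m,1)$ for all $i$. Let $K$ act on the group $N$ of Lemma \ref{lem:N}, an element $k$ with $\tau(k)=\zeta^r$ acting as $\sigma^r$. Let $A=\CC^N\rtimes\CC K$ be the smash product with the tensor product coalgebra structure. It is a semisimple Hopf algebra. Its modules are the $N$-graded vector spaces with a compatible $K$-action; degrees multiply in tensor products, and the invariants of a module are its $K$-fixed vectors of degree $1$.

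Put $V=\bigoplus_{j\in\Z/m}\CC v_j\ot W$, with $v_j\ot W$ in degree $g_j$, and
\[
k(v_j\ot w)=v_{j+r}\ot kw\qquad\text{if }\tau(k)=\zeta^r.
\]
By Lemma \ref{lem:B}(1), the group $K$ permutes the homogeneous components transitively, and the stabilizer $\ker\tau$ of a component acts irreducibly on it. Hence $V$ is simple.

By Lemma \ref{lem:N}, the component of degree $1$ in $V^{\ot m}$ is $Y\ot W^{\ot m}$, where $Y$ has the basis
\[
y_j=v_j\ot v_{j+1}\ot\dots\ot v_{j+m-1},\qquad j\in\Z/m.
\]
The rotation acts diagonally on $Y\ot W^{\ot m}$. On $Y$ it sends $y_j$ to $y_{j+1}$, while $k$ sends $y_j$ to $y_{j+r}$. Thus $Y$ is a sum of one-dimensional spaces $Y_a$ on which the rotation acts by $\zeta^a$ and $K$ acts by $\tau^a$, and
\[
(V^{\ot m})^A=\bigoplus_a\,(Y_a\ot W^{\ot m})^K.
\]
By Lemma \ref{lem:B}(2), the $B$-fixed part of $Y_a\ot W^{\ot m}$ is the tensor product of $Y_a$ with the span of those $e_{\omega^1}\ot\dots\ot e_{\omega^m}$ for which $(\omega^1,\dots,\omega^m)$ is an ordering of a line in a direction $i$ with $a_i=a$. The group $H=S_m^I$ permutes these tensors, with exactly one orbit for each such $i$. Each orbit sum is fixed by the rotation of $W^{\ot m}$. Therefore $(Y_a\ot W^{\ot m})^K$ has dimension $d_a$, and the rotation acts on it by $\zeta^a$.

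By \eqref{eq:trace} we get $\nu_m(V)=\sum_ad_a\zeta^a$. Every element of $\Z[\zeta]$ has this form, because $\sum_a\zeta^a=0$.
\end{proof}

Indicators are defined for pivotal fusion categories in \cite{NSpiv}, and agree with the Hopf algebraic ones for module categories \cite{NSquasi}. The larger setting produces no new values.

\begin{Cor}
For $m\geq3$, the $m$-th indicators of simple objects in pivotal fusion categories over $\CC$ are exactly the elements of $\Z[\zeta]$. Those of simple objects in modular categories are exactly the elements of $\Z[\zeta+\zeta\inv]$.
\end{Cor}
\begin{proof}
In a pivotal fusion category, $\nu_m$ is the trace of an operator whose $m$-th power is the identity \cite{NSpiv}. In a modular category $\mathcal C$ we have by \cite{NSsph}
\[
\nu_m(X_j)=\frac1{\dim\mathcal C}\sum_{i,k}N_{ik}^j\dim(X_i)\dim(X_k)\Bigl(\frac{\theta_i}{\theta_k}\Bigr)^m ,
\]
where the dimensions are real, the twists $\theta_i$ are roots of unity, and the fusion coefficients satisfy $N_{ik}^j=N_{ki}^j$. So $\nu_m(X_j)$ is real. All the stated values occur by Theorems \ref{thm:hopf} and \ref{thm:double}, since the modules over $D(G)$ form a modular category.
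\end{proof}

\section{Small examples and $p$-groups}\label{sec:examples}

If we tolerate an integer factor in the $b_a$, we have much more freedom in the choice of the marked group.

\begin{Lem}\label{lem:module}
Let $M$ be a finite $\Z[\zeta]$-module, and $F=M\rtimes\langle t\rangle$, where $t$ has order $m$ and acts as $\zeta$. Put $\lambda(vt^j)=\zeta^j$. Let $M[m]$ and $M^t$ be the submodules annihilated by $m$ and by $1-\zeta$, respectively. Then for $a\neq0$
\[
b_a=-e\,(1+\zeta^{-a}),\qquad\text{where }e=\frac{|M|-|M[m]|}{m\,|M^t|}.
\]
\end{Lem}
\begin{proof}
The $m$-th power of $x=vt^j$ is $\sum_{l=0}^{m-1}\zeta^{jl}v\in M$. This is $mv$ for $j\equiv0$, and zero otherwise. Since $tx=(\zeta v)t^{j+1}$, the equation $x^m=(tx)^m$ holds for all $v$ if $j\not\equiv0,-1$, and exactly for $v\in M[m]$ in the two remaining cases. So the first sum in \eqref{eq:ba} equals $-(|M|-|M[m]|)(1+\zeta^{-a})$. Finally, $|C_F(t)|=m|M^t|$.
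\end{proof}

Take $m=5$, $M=\FF_{11}$, and the cyclic group $K$ of Remark \ref{rem:cyclic}. Then $e=2$, and we obtain a group
\[
G\cong\FF_{11}^2\rtimes(\Z/25\times\Z/5)\qquad\text{with}\qquad\nu_5(g,\eta)=6+2\sqrt5 .
\]
Its order is $15{,}125$, a little less than $5^6=15{,}625$. Its Sylow subgroups are abelian, and thus $FSZ$. So the $FSZ$ property does not pass from the Sylow subgroups to the whole group; compare the discussion at the end of \cite{Sch}.

For $p$-groups we have only the following weaker substitute for Theorem \ref{thm:double}.

\begin{Prop}
Let $m=p^k\geq3$ with $p$ prime. The set of $m$-th indicators of simple modules over the doubles of finite $p$-groups contains a nonzero ideal of $\Z[\zeta+\zeta\inv]$.
\end{Prop}
\begin{proof}
Apply Lemma \ref{lem:module} to $M=\Z[\zeta]/(m(1-\zeta))$. We have $(m)=(1-\zeta)^{k\varphi(m)}$, where $\varphi$ is Euler's function. So $|M|=p^{k\varphi(m)+1}$, the submodule $M[m]$ has index $p$, and $M^t$ has order $p$. Thus $F$ is a $p$-group, and $e=(p-1)p^{k\varphi(m)-k-1}$ is a positive integer.

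In Lemma \ref{lem:weights}, take for $T$ the iterated wreath product of $k-1$ cyclic groups of order $p$. Then $d\pi(T)=(p-1)^{k-1}$, and the resulting admissible pairs are $p$-groups. By Proposition \ref{prop:coeff}, any family of multiples of $(p-1)^{k-1}$ is the family of coefficients of a triple $(K,\tau,\chi)$ with $K$ a $p$-group. Taking $n_0=0$ in Proposition \ref{prop:fibre}, we obtain as indicators all integer linear combinations of the numbers $(p-1)^{k-1}e^2c_a$ with $a\neq0$. By \eqref{eq:half}, the span of these $c_a$ contains $m-2$, and hence contains $(m-2)\Z[\zeta+\zeta\inv]$.
\end{proof}

In particular, irrational values occur for $m=8$ and $m=9$, that is, also for the two primes not covered by \cite{Kp}. We do not know whether $p$-groups alone suffice to produce every element of $\Z[\zeta+\zeta\inv]$.

\begin{thebibliography}{99}

\bibitem{IMM} M.~Iovanov, G.~Mason, and S.~Montgomery, \emph{$FSZ$-groups and Frobenius-Schur indicators of quantum doubles}, Math. Res. Lett. \textbf{21} (2014), 757--779; arXiv:1208.4153.

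\bibitem{Isa} I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{KSZ} Y.~Kashina, Y.~Sommerh\"auser, and Y.~Zhu, \emph{On higher Frobenius-Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006), no.~855.

\bibitem{Kp} M.~Keilberg, \emph{Examples of non-$FSZ$ $p$-groups for primes greater than three}, arXiv:1610.00066.

\bibitem{KSpor} M.~Keilberg, \emph{The $FSZ$ properties of sporadic simple groups}, arXiv:1610.03625.

\bibitem{Kwr} M.~Keilberg, \emph{Some behaviors of $FSZ$ groups under central products, central quotients, and regular wreath products}, arXiv:1704.05196.

\bibitem{KSp} M.~Keilberg, \emph{A family of non-$FSZ$ finite symplectic groups}, arXiv:1901.11320.

\bibitem{LM} V.~Linchenko and S.~Montgomery, \emph{A Frobenius-Schur theorem for Hopf algebras}, Algebr. Represent. Theory \textbf{3} (2000), 347--355.

\bibitem{NSpiv} S.-H.~Ng and P.~Schauenburg, \emph{Higher Frobenius-Schur indicators for pivotal categories}, in: Hopf algebras and generalizations, Contemp. Math. \textbf{441} (2007), 63--90.

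\bibitem{NSsph} S.-H.~Ng and P.~Schauenburg, \emph{Frobenius-Schur indicators and exponents of spherical categories}, Adv. Math. \textbf{211} (2007), 34--71.

\bibitem{NSquasi} S.-H.~Ng and P.~Schauenburg, \emph{Central invariants and higher indicators for semisimple quasi-Hopf algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1839--1860.

\bibitem{Sch} P.~Schauenburg, \emph{Higher Frobenius-Schur indicators for Drinfeld doubles of finite groups through characters of centralizers}, arXiv:1604.02378.

\end{thebibliography}
\end{document}
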